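# Floquet Instabilities and Extensive Lyapunov Bounds in Non-reciprocal Flocking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two flocking species with antisymmetric alignment can rotate together in a homogeneous chiral state. Simulations and numerical studies of truncated continuum equations indicate that this state breaks down in large systems. Here we prove its linear instability in the untruncated mean-field kinetic equation of the two-species Vicsek model. The state is unstable for every strength of non-reciprocity at low noise, and for every noise below the ordering threshold at weak inter-species coupling. For dense flocks at low noise we obtain the growth rate at all wavelengths on the scale of the rotation radius in terms of Bessel functions. For weak coupling and short-range alignment, the resulting instability threshold is a system size of 5.11 rotation radii. Finally, the sum of the positive Lyapunov exponents of any solution is bounded by an explicit multiple of the system area, and the chiral state attains this scaling.

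*Introduction.* Many extended nonequilibrium systems sustain a regular state only up to a certain size. Beyond it, the number of unstable directions grows with the area [1,2]. Non-reciprocal active mixtures provide a new setting for this scenario. If one species aligns with a second that anti-aligns with it, mean-field theory predicts a homogeneous chiral (HC) state in which both polarizations rotate at a common frequency [3,4].

Recent work has cast doubt on the stability of this state. Woo, Noh and Rieger [5] observed that it decays in systems larger than a few rotation radii. For a Boltzmann equation truncated at four angular harmonics, they computed a finite-wavelength Floquet instability and an extensive number of positive Lyapunov exponents. Myin, Saha and Mahault [6] observed defect chaos in a related model. Their numerical Floquet analysis of equations derived near the ordering threshold found instability for most, but not all, parameters. For a single chiral species, patterns on the scale of the orbit are known [7], and a recent hydrodynamic theory shows that stability depends on the sign of a product of two phenomenological density–phase couplings [8]. To our knowledge, there is no analytical result on whether the two-species HC state is unstable without truncation, by which mechanism, or above which size.

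In this Letter we answer these questions for the kinetic equation of the particle model of Ref. [5]. We identify two mechanisms. One is a long-wavelength demixing caused by the density dependence of the turning rate. The other survives when this dependence vanishes, and comes from a noise-induced negative stiffness of the relative phase. We also bound the Lyapunov spectrum of arbitrary solutions. Proofs not given in the text are in the Supplemental Material (SM) below.

*Model.* Particles of species $\alpha\in\{A,B\}$ move in a periodic square of side $L>2R$ according to

$$
\dot{\mathbf r}_i=v_0\hat{\mathbf e}(\theta_i),\qquad
\dot\theta_i=\sum_\beta \frac{J_{\alpha\beta}}{N_i^\beta}\sum_{j\in\mathcal N_i^\beta}\sin(\theta_j-\theta_i)+\sqrt{2T}\,\xi_i . \tag{1}
$$

Here $\mathcal N_i^\beta$ is the set of the $N_i^\beta$ neighbors of species $\beta$ within distance $R$, and $\xi_i$ is unit white noise. As in the Floquet analysis of Ref. [5], we take equal mean densities $\rho_0$ and antisymmetric couplings: $J_{AA}=J_{BB}=J>0$ and $J_{AB}=-J_{BA}=J_->0$.

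*Kinetic description.* Under molecular chaos, the one-particle distributions obey

$$
\partial_tf^\alpha+v_0\hat{\mathbf e}\cdot\nabla f^\alpha=T\partial_\theta^2f^\alpha-\partial_\theta(f^\alpha F^\alpha),\qquad F^\alpha={\rm Im}(e^{-i\theta}h^\alpha), \tag{2}
$$

$$
h^A=Jw_0(n^A)P^A+J_-w(n^B)P^B,\qquad h^B=Jw_0(n^B)P^B-J_-w(n^A)P^A . \tag{3}
$$

The fields $n^\beta$ and $P^\beta$ are the expected number of $\beta$ particles in the interaction disk and their mean value of $e^{i\theta}$. Equation (1) gives $w=w_0=1-e^{-n}$, or $w_0=1-(1-e^{-n})/n$ if a particle counts as its own neighbor [9]. Additive alignment corresponds to $w=w_0=n$. All results below are statements about Eq. (2).

Evaluating the weights at $n=\pi R^2\rho_0$, we define

$$
K=Jw_0,\quad K_-=J_-w,\quad g=\frac K{K_-},\quad V=\frac TK,\quad \nu=\frac{d\ln w}{d\ln n},\quad \nu_0=\frac{d\ln w_0}{d\ln n}, \tag{4}
$$

and $Q=4g^2+1$. All the weights above have $0<\nu,\nu_0\le1$.

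The HC state is $f^A=\rho_0f_0(\theta-\omega t)$, $f^B=\rho_0f_0(\theta-\omega t-\pi/2)$. Its profile is a rotating solution of the noisy Kuramoto–Sakaguchi equation [10], with drift

$$F_0(\varphi)=P(K_-\cos\varphi-K\sin\varphi),\qquad P=\int e^{i\varphi}f_0>0 .$$

The SM constructs this state in each regime that we use.

*Floquet stability analysis.* We add perturbations $\rho_0u_\alpha(\varphi,t)e^{i\mathbf q\cdot\mathbf r}$, where $\varphi$ is the angle from the polarization of species $\alpha$. From now on $\beta$ denotes the other species, time is measured in units of $1/\omega$, and $k=v_0q/\omega$. The direction of $\mathbf q$ only shifts the time origin. The linearized equation is

$$
\dot u_\alpha=\frac1\omega\partial_\varphi\big[T\partial_\varphi u_\alpha-(F_0-\omega)u_\alpha-f_0\,\delta F_\alpha\big]-(C_\alpha\cos\varphi+S_\alpha\sin\varphi)u_\alpha , \tag{5}
$$

with $C_A=-S_B=ik\cos t$ and $S_A=C_B=-ik\sin t$. The perturbed torque is $\delta F_\alpha=\delta H^\perp_\alpha\cos\varphi-\delta H^\parallel_\alpha\sin\varphi$, where

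$$
\begin{aligned}
\delta H^\parallel_\alpha&=d\,[K(p^\parallel_\alpha+\nu_0P\varrho_\alpha)-K_-p^\perp_\beta],\\
\delta H^\perp_\alpha&=d\,[Kp^\perp_\alpha+K_-(p^\parallel_\beta+\nu P\varrho_\beta)] .
\end{aligned}\tag{6}
$$

Here $\varrho=\int u$, $p^\parallel=\int(\cos\varphi-P)u$ and $p^\perp=\int u\sin\varphi$. The disk form factor is $d=2\mathsf J_1(qR)/(qR)$, where $\mathsf J_n$ denotes a Bessel function. If $\lambda$ runs over the Floquet exponents of Eq. (5), the physical growth rate is $\Lambda(q)=\omega\max(0,{\rm Re}\,\lambda)$.

At low noise, each species is described by the perturbations of its density $\varrho$, phase $\vartheta$ and relative angular variance $x$:

$$
\begin{aligned}
\dot\varrho_\alpha&=-(1-\tfrac V2)(C_\alpha\varrho_\alpha+S_\alpha\vartheta_\alpha)+\tfrac V2C_\alpha x_\alpha,\\
\dot\vartheta_\alpha&=-(1-\tfrac{3V}2)C_\alpha\vartheta_\alpha-VS_\alpha(\varrho_\alpha+x_\alpha)-\tfrac V2(x_\alpha+d\,x_\beta)-\gamma\vartheta_\alpha+d\,\nu\varrho_\beta,\\
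\dot x_\alpha&=-(2g+C_\alpha)x_\alpha-2(S_\alpha+1)\vartheta_\alpha+2d\,\vartheta_\beta-2gd\,\nu_0\varrho_\alpha ,
\end{aligned}\tag{7}
$$

where $\gamma=g(1-d)$. The errors are $O(V^2)$ in the first two lines and $O(V)$ in the third. No closure is assumed: the SM proves that the unstable exponents of the moment hierarchy approximate those of Eq. (5).

*Long-wavelength instability of the chiral state.* At long wavelengths the two densities and the two phases are slow. A density excess changes the turning rates, and a phase gradient drives a mean current:

$$
\dot{\boldsymbol\vartheta}\simeq\Omega\boldsymbol\varrho,\qquad \dot{\boldsymbol\varrho}\simeq k^2G\boldsymbol\vartheta . \tag{8}
$$

This is the two-species analog of the coupling in Ref. [8], but $\Omega$ and $G$ are now $2\times2$ matrices, and $\lambda^2/k^2$ is an eigenvalue of $\Omega G$. The turning rate of a species responds more strongly to the density of the other species than to its own, so $\det\Omega<0$. If $\det G>0$, then $\Omega G$ has a positive eigenvalue whatever the signs of the individual entries. We establish both inequalities along two edges of the parameter plane.

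**Result 1 (any coupling, low noise).** Fix $K$, $K_-$, $v_0$, $R$, $0<\nu\le1$ and $0\le\nu_0\le1$. As $T\to0$ with $V^{3/2}\ll k\ll V^{1/2}$,

$$
\Lambda=v_0q\,\sqrt{\frac{\nu V}2}\;\big(y_1^2+y_2^2+2y_2y_3\big)^{1/4}\,[1+o(1)], \tag{9}
$$

where

$$y_1=\frac{4g^2+\nu}Q,\qquad y_2=\frac{g(4-2\nu+\nu_0)}Q,\qquad y_3=\frac{1+\nu Q}{2gQ}.$$

All three numbers are positive. The HC state is therefore unstable at sufficiently low noise for every density, speed, range and strength of non-reciprocity.

For the second edge, let $\kappa>0$ solve $T\kappa=Kc(\kappa)$, where $c=I_1/I_0$ is a ratio of modified Bessel functions. This requires $T<K/2$, the ordering threshold. Set

$$Z=1-I_0(\kappa)^{-2},\qquad \chi=\frac{\nu_0}{1-\kappa c'/c}.$$

**Result 2 (any noise, weak coupling).** Fix $0<T<K/2$, $v_0$, $R$, and $\nu,\nu_0\ge0$ not both zero. There are $\epsilon_0,k_0>0$ such that, for $0<K_-/K<\epsilon_0$, Eq. (5) has a real positive exponent at every $0<k<k_0$. For $K_-/K\ll k\ll1$,

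$$
\omega\lambda= v_0q\left[\frac c2\Big(\nu+\chi\kappa\frac{Z'}Z\Big)\Big(\frac1\kappa-\frac c{I_0^2-1}+\chi\kappa c\frac{Z'}Z\Big)\right]^{1/2}[1+o(1)], \tag{10}
$$

and the growing mode has $\varrho_A=-\varrho_B$ to leading order.

This mode segregates the species, as seen in the simulations of Ref. [5]. Its band extends down to $q=0$, and every system with $L>2\pi v_0/(k_0\omega)$ is unstable. Equations (9) and (10) are derived independently. In their common limit both reduce to $v_0q\sqrt{\nu V/2}$.

*Floquet spectrum and critical size.* For the normalized model (1), $\nu=n/(e^n-1)$ is exponentially small at high density. It is about $8\times10^{-4}$ in the simulations of Ref. [5], so the demixing above is slow there. In this dense regime the growth rate can be found at all finite $k$. The natural variable is $z=\sqrt2\,k$, because the relative position of an $A$ and a $B$ particle traces a circle of radius $\sqrt2\,v_0/\omega$.

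**Result 3 (dense flocks).** Fix $K$, $K_-$ and $v_0$. The following hold uniformly for bounded $z$.

(a) If $T\to0$ with $\nu=o(T)$, $\nu_0\to0$ and $R^2=O(T)$, then

$$
\Lambda=\max\Big\{0,\ \frac Tg\Phi_g(z)-\frac{KR^2q^2}8\Big\}+o(T), \tag{11}
$$

$$
\Phi_g(z)=\frac{3z|\mathsf J_1(z)|}{2Q}{\rm Re}\sqrt{4g^2-1}-\frac{gz^2}Q+\sum_{n=1}^\infty\frac{n^2\,\mathsf J_n(z)^2}{g(4g^2+n^2)} . \tag{12}
$$

(b) If $\nu\to0$ with $T=o(\nu)$, $\nu_0\le1$ and $R^2=O(\nu)$, then

$$
\Lambda=\frac\omega2\max\Big\{0,\ {\rm Re}\sqrt{\gamma^2-\nu^2z^2\mathsf J_0(z)\mathsf J_2(z)}-\gamma\Big\}+o(\nu). \tag{13}
$$

Part (a) is an instability that needs no density dependence of the couplings. Put $W=|4g^2-1|^{1/2}$. For small $z$,

$$
\Phi_g\simeq\frac{z^2W(3g-W)}{4gQ}\quad(g>\tfrac12),\qquad \Phi_g\simeq\frac{z^2W^2}{4gQ}\quad(g<\tfrac12).
$$

Both expressions are positive. Hence the HC state is unstable for every $K_-\ne2K$ once $R^2/T$ is small enough.

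The mechanism can be read from Eq. (7). Splay and a mismatch of the two phases both change the angular variances. The variances in turn change the pressure and the turning rates. For large $g$, the resulting cross-stiffness is $3/2$ times the self-stiffness, so the relative phase anti-diffuses.

For $g\gg1$, the second entry in Eq. (11) becomes

$$
\frac T{4g^2}\big[3z|\mathsf J_1(z)|-(1+b)z^2\big],\qquad b=\frac{K^3R^2}{4Tv_0^2}. \tag{14}
$$

It is positive somewhere if and only if $b<1/2$. There is then a single band $0<z<z_c$, and the HC state is unstable for $L>L_c$, where

$$
L_c=\frac{2\sqrt2\,\pi}{z_c}\frac{v_0}\omega,\qquad 3\mathsf J_1(z_c)=(1+b)z_c . \tag{15}
$$

The fastest mode satisfies $\mathsf J_0(z)=2(1+b)/3$. For $b=0$ we find $L_c\simeq5.11\,v_0/\omega$ and a selected wavelength of $7.35\,v_0/\omega$. This derives the scaling with the rotation radius observed in Ref. [5] and fixes its prefactor. Below $L_c$, no mode with bounded $z$ grows at order $T$.

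In part (b), growth occurs exactly where $\mathsf J_0\mathsf J_2<0$, whatever the damping $\gamma$. The first band is $2.405<z<5.136$. Since $(z^2\mathsf J_0\mathsf J_2)'=z^2\mathsf J_1(\mathsf J_0-\mathsf J_2)$, for $\gamma=0$ this band peaks at the first zero of $\mathsf J_1$. The corresponding wavelength is $2.32\,v_0/\omega$.

*Extensivity of the Lyapunov spectrum.* Each of Results 1–3 provides an unstable annulus $q_1<q<q_2$. Counting wave vectors gives at least $(q_2^2-q_1^2)L^2/4\pi-O(L)$ unstable directions. The sum of the positive exponents of the HC orbit is likewise at least proportional to $L^2$.

An upper bound of the same order holds for every solution, however inhomogeneous. We measure tangent vectors in the Fisher metric, $\|\delta f\|^2=\sum_\alpha\int(\delta f^\alpha)^2/f^\alpha$, and return to physical time. This metric gives the usual $L^2$ exponents whenever $f$ stays between two positive constants.

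**Result 4.** For the normalized weights, along any smooth positive solution of Eq. (2) and for every $m$, the Lyapunov exponents satisfy

$$
\lambda_1+\dots+\lambda_m\le\frac{(J^2+J_-^2)\,\rho_0L^2}{2T}. \tag{16}
$$

To prove this we use the trace method [2,11]. Write $\delta f^\alpha=f^\alpha\phi^\alpha$. Linearizing Eq. (2) and integrating by parts gives

$$
\frac12\frac d{dt}\|\delta f\|^2=\sum_\alpha\int f^\alpha\big[\delta F^\alpha\,\partial_\theta\phi^\alpha-T(\partial_\theta\phi^\alpha)^2\big]\le\frac1{4T}\sum_\alpha\int f^\alpha(\delta F^\alpha)^2 . \tag{17}
$$

The growth rate of an $m$-volume is the sum of the left side over an orthonormal frame $\delta f_1,\dots,\delta f_m$.

At fixed $(\mathbf r,\theta)$, $\delta F^\alpha$ is a linear functional of $\delta f$. Consider one species, with weight $w$ and neighbor number $n$. Let $\bar s$ be the mean of $\sin(\theta'-\theta)$ over its particles in the disk. Apart from the coupling constant, its contribution is

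$$
\frac1n\int_{\rm disk}\big\{w\,[\sin(\theta'-\theta)-\bar s]+nw'\bar s\big\}\,\delta f .
$$

The squared norm of this functional is $[w^2\,{\rm Var}(\sin)+(nw')^2\bar s^2]/n$. This is at most $1$, because $0\le nw'\le w\le\min(1,n)$ and ${\rm Var}(\sin)+\bar s^2\le1$. Bessel's inequality then gives $\sum_j(\delta F_j^\alpha)^2\le J^2+J_-^2$ pointwise. Inserting this into Eq. (17) and using the total mass $2\rho_0L^2$ proves Eq. (16).

In the regimes of Results 1–3, the largest possible sum of positive exponents of the normalized model is thus bounded above and below by multiples of $L^2$. Wherever Ruelle's inequality applies, Eq. (16) also bounds the Kolmogorov–Sinai entropy by $(J^2+J_-^2)/4T$ per particle.

*Discussion.* We have shown that the loss of chiral order in large non-reciprocal flocks is not an artifact of truncation, and that it requires neither defects nor finite-number fluctuations. Density feedback produces demixing at long wavelengths, which supports the role suggested for density in Refs. [5,6]. Noise produces a second instability even without that feedback.

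For $J=R=1$, $v_0=5$, $T=0.1$ and $J_-=0.3$, the leading-order formula (15) gives $L_c\approx10^2$. This lies between the stable size $64$ and the unstable size $256$ of Ref. [5]. However, the peak rate from Eq. (14), about $5\times10^{-4}$, is too slow to explain the breakdown seen there after a few hundred time units. Fluctuations omitted from Eq. (2) probably matter at that density.

Our results have three limits. They concern Eq. (2), which differs from the binary-collision equation of Ref. [5]. They do not cover the region where noise and coupling are both intermediate, and so do not exclude a stable pocket like the one in Ref. [6]. Finally, our extensive lower bound is attained on the HC orbit. We have not proved that typical late-time trajectories are chaotic, and the evidence for this remains numerical [5,6].

## Supplemental Material

### S1. Low-noise reduction

*Base state.* For a drift $-|h|\sin\varphi-\omega$ with $|\omega|<|h|$, the stationary density is explicit [12]. By Laplace's method it concentrates at the stable zero of the drift. Its central absolute moments are $O(T^{j/2})$ and its third central moment is $O(T^2)$.

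As $T\to0$, the self-consistency condition converges locally uniformly to

$$(K+iK_-)\,e^{-i\arcsin(\omega/|h|)}=|h| .$$

This equation has a nondegenerate root with $\omega=K_-$, so a nearby root exists for small $T$. The variance of $f_0$ is $V+O(V^2)$, and $P=1-V/2+O(V^2)$. Testing stationarity against $\sin\varphi$ gives $\omega=K_-(1-V)+O(V^2)$. Thus $T/\omega=gV+O(V^2)$ and, to the order needed,

$$
F_0/\omega-1=\tfrac V2-g(1+\tfrac V2)\varphi-\tfrac12\varphi^2+\tfrac g6\varphi^3+\dots
$$

*Moments.* Let $\tilde\varphi$ be smooth, periodic and equal to $\varphi$ for $|\varphi|\le1$. For each species put $m_j=\int\tilde\varphi^{\,j}u$, and let $\|u\|^2=\sum_\alpha\int|u_\alpha|^2/f_0$. For smooth $\psi$ with Taylor coefficients $\psi_j$, the Cauchy–Schwarz inequality gives

$$
\int\psi u=\sum_{j<N}\psi_jm_j+O(V^{N/2})\|u\| .
$$

Equation (5) therefore yields equations for $m_0,\dots,m_{N-1}$ with remainders $O(V^{N/2})\|u\|$. Dropping the remainders defines the $N$-moment system. We denote its monodromy matrix by $M_N$.

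**Lemma.** Let $N=50$, and let $g$, $1/g$, $k$, $\nu$ and $\nu_0$ be bounded. For small $V$, every multiplier $\zeta=e^{2\pi\lambda}$ with $|\zeta|\ge1+V^2$, of either Eq. (5) or the $N$-moment system, lies within $O(V^3)$ of a multiplier of the other.

*Proof.* Call a system passive if $\delta F$ is set to zero. Advection is skew-Hermitian, so the estimate (17) gives

$$\frac{d}{dt}\|u\|^2\le O(V^{-1})\,|\delta H|^2 .$$

In particular, the passive monodromy $U$ of Eq. (5) is a contraction.

At $V=0$ the moments with $j\ge2$ form a closed triangular system with decay rates $jg$. For small $V$, all but four eigenvalues of $M_N$ therefore lie uniformly inside the unit circle. Cramer's rule gives

$$\|(\zeta-M_N)^{-1}\|=O\big({\rm dist}(\zeta,{\rm spec}\,M_N)^{-4}\big)$$

for bounded $\zeta$ with $|\zeta|\ge1$.

Now treat $m$ and $u$ as independent unknowns. Let $m$ obey the moment equations with their remainders. Let $u$ obey Eq. (5), with $\delta H$ expressed through $m$ and the remainders. After $u$ is rescaled by $V^{(N+1)/4}$, the monodromy of this extended system is

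$$M_N\oplus U+O(V^{(N-1)/4}).$$

The error is $o(V^{12})$. In $|\zeta|\ge1+V^2/2$, at distance at least $V^3$ from ${\rm spec}\,M_N$, the unperturbed resolvent is $O(V^{-12})$. Riesz projections [13] thus match the multipliers of the extended system with those of $M_N$ to accuracy $O(V^3)$.

Every solution of Eq. (5) gives a solution of the extended system. For the converse, note that the difference between $m$ and the true moments of $u$ obeys the passive $N$-moment system. For each species, that system has one simple multiplier $\zeta_0$ near $1$, and the others lie uniformly inside the unit circle.

Consider the passive solution of Eq. (5) that starts from $f_0$. Its moments stay bounded. Their component $X_j$ along the $\zeta_0$ mode after $j$ periods satisfies $X_0=1+o(1)$ and $X_{j+1}=\zeta_0X_j+O(V^{N/2})$. Hence $|\zeta_0|\le1+O(V^{N/2})$. The difference must therefore vanish for any extended mode with $|\zeta|\ge1+V^2/2$, and such a mode solves Eq. (5). ∎

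*Derivation of Eq. (7).* Diffusion couples $m_j$ to $m_{j-2}$, and the constant drift couples it to $m_{j-1}$, both with coefficients $O(V)$. The torque $\delta F$ forces $m_2,m_3$ at order $V$ and higher moments at order $V^2$. For periodic or slowly growing solutions, it follows that $m_2,m_3=O(V)$ and $m_j=O(V^2)$ for $j\ge4$. With $\delta H$ in units of $\omega$, and up to $O(V^2)$,

$$
\begin{aligned}
\dot m_0&=-C(m_0-\tfrac12m_2)-S(m_1-\tfrac16m_3),\\
\dot m_1&=\tfrac V2m_0-g(1+\tfrac V2)m_1-\tfrac12m_2+\tfrac g6m_3-C(m_1-\tfrac12m_3)-Sm_2+P\,\delta H^\perp,\\
\dot m_2&=2gVm_0+Vm_1-(2g+C)m_2-(1+S)m_3-2V\delta H^\parallel,\\
\dot m_3&=6gVm_1-(3g+C)m_3+3V\delta H^\perp .
\end{aligned}
$$

The combination $m_3-3Vm_1$ decays at rate $3g$ and is forced only at order $V^2$. We may thus substitute $m_0=\varrho$, $m_1=\vartheta$, $m_2=V(\varrho+x)$ and $m_3=3V\vartheta$. Then $p^\parallel=-Vx/2$ and $p^\perp=(1-V/2)\vartheta$, and Eq. (7) follows.

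### S2. Long-wavelength reduction

Write Eq. (5), or the $N$-moment system, as

$$\dot u=[A+kB(t)+k^2B_2]u .$$

Here $A$ is the operator at $q=0$, $kB$ is the advection, and $k^2B_2$ is proportional to $d-1$. In both limits considered below, $A$ has four eigenvalues tending to zero. The rest of its spectrum stays uniformly in the left half-plane.

We use the two masses and two phases as coordinates on the slow subspace. By mass conservation, $A$ acts there as

$$
A_s=\begin{pmatrix}0&0\\ \Omega&D\end{pmatrix}.
$$

On $2\pi$-periodic functions, let $\Pi$ be the slow projection followed by the time average $\langle\cdot\rangle$, and let $\Pi'=1-\Pi$. On the range of $\Pi'$, the operator $\lambda+\partial_t-A$ has a uniformly bounded inverse for $|\lambda|\le\lambda_0$, with $\lambda_0$ small and fixed. Also $\Pi B\Pi=0$. For small $k$, the Floquet exponents in this disk are therefore the zeros of

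$$
\Delta(\lambda)=\det[\lambda-A_s-k^2\mathcal G(\lambda,k)], \tag{S1}
$$

$$
\mathcal G=\Pi B_2\Pi+\Pi(B+kB_2)\big[\lambda+\partial_t-A-\Pi'(kB+k^2B_2)\Pi'\big]^{-1}\Pi'(B+kB_2)\Pi .
$$

The matrix $\mathcal G$ is bounded and analytic. Both $t\to t+\pi$ and complex conjugation reverse the sign of $B$. Hence $\mathcal G$ is even in $k$ and real for real $\lambda$.

The matrix $G$ of Eq. (8) is the block $\mathcal G_{\varrho\vartheta}(0,0)$. To compute it, we start from constant phases, solve for the periodic response at order $k$, and average the mass equation. For each species $\dot C=S$ and $\dot S=-C$. For periodic $X$ this gives

$$
\langle CX\rangle=\langle S\dot X\rangle,\quad \langle SX\rangle=-\langle C\dot X\rangle,\quad\langle C^2\rangle=\langle S^2\rangle=-\tfrac{k^2}2,\quad\langle CS\rangle=0 . \tag{S2}
$$

We also need $\mathsf R=(\partial_t+2g)^{-1}$ and its transpose:

$$
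\mathsf RC=\frac{2gC-S}Q,\qquad \mathsf RS=\frac{2gS+C}Q,\qquad \mathsf R^{\top}S=\frac{2gS-C}Q . \tag{S3}
$$

### S3. Proof of Result 1

At $q=0$, constant phases with $\varrho=0$ and $x_A=-x_B=\xi\equiv(\vartheta_B-\vartheta_A)/g$ solve Eq. (7). Hence $D=O(V^2)$. Also $\Omega=\nu\sigma_x+O(V)$, where $\sigma_x$ is the Pauli matrix.

Denote the order-$k$ response by a tilde. Average the first line of Eq. (7), and use Eq. (S2) to eliminate $\tilde\varrho_\alpha$ and $\tilde\vartheta_\alpha$. The terms in $\tilde x_\alpha$ cancel, and up to $O(k^2V^2)$,

$$
\langle\dot\varrho_\alpha\rangle=V\langle C^2\rangle\vartheta_\alpha+\nu\langle C_\alpha\tilde\varrho_\beta\rangle-\tfrac V2\langle C_\alpha\tilde x_\beta\rangle .
$$

The first line of Eq. (7) gives $\langle C_A\tilde\varrho_B\rangle=\langle C_B\tilde\varrho_A\rangle=-\tfrac V2\langle C^2\rangle\xi$. The last term is needed only with the response at $V=0$:

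$$
\tilde\varrho_\alpha=-C_\alpha\vartheta_\alpha,\qquad\tilde\vartheta_\alpha=S_\alpha\vartheta_\alpha+\nu S_\beta\vartheta_\beta,
$$

$$
\tilde x_\alpha=\mathsf R\big[C_\alpha(2g\nu_0\vartheta_\alpha-x_\alpha)-2(2-\nu)S_\alpha\vartheta_\alpha+2(1-\nu)S_\beta\vartheta_\beta\big].
$$

With Eq. (S3) we obtain

$$
G=-\frac V2Y+O(V^2),\qquad Y=\begin{pmatrix}y_1+y_3&-y_2-y_3\\ y_2+y_3&y_1-y_3\end{pmatrix}.
$$

Here $\det Y=y_1^2+y_2^2+2y_2y_3>0$ and ${\rm tr}(\sigma_xY)=0$. The eigenvalues of $\sigma_xY$ are therefore $\pm\sqrt{\det Y}$.

In Eq. (S1), put $\lambda=k\sqrt V\,\hat\lambda$ and rescale the masses by $k\sqrt V$. The diagonal blocks of the rescaled matrix are $O(k/\sqrt V+V^{3/2}/k)$. The off-diagonal blocks tend to $-Y/2$ and $\nu\sigma_x$, since the corrections to $\mathcal G_{\varrho\vartheta}/V$ are $O(V+|\lambda|/V+k^2/V)$. All errors vanish in the stated window.

By Hurwitz's theorem, the four roots tend to the solutions of $\hat\lambda^2=\pm\frac\nu2\sqrt{\det Y}$. Since $k\sqrt V\gg V^2$, the Lemma transfers the growing root to Eq. (5). ∎

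### S4. Proof of Result 2

Let $\epsilon=K_-/K$. At $\epsilon=0$ each species has the equilibrium $M=e^{\kappa\cos\varphi}/(2\pi I_0)$. Bertini, Giacomin and Pakdaman [14] proved that the linearization $\mathcal L_0$ about $M$, acting on zero-mass functions, has discrete spectrum in $(-\infty,0]$, with a simple zero eigenvalue spanned by $M'$. The implicit function theorem then gives a smooth branch of HC states.

If the mass is allowed to vary, the right null vectors of $\mathcal L_0$ are

$$
e_\varrho=M[1+\chi\kappa(\cos\varphi-c)],\qquad e_\vartheta=-M' .
$$

The dual left null vectors are $1$ and $\psi/Z$, where $\psi$ is odd and $\psi'=1-1/(2\pi I_0^2M)$. This is the generalized collision invariant of Ref. [15], applied to rotating flocks in Ref. [16].

Projecting the inter-species torque on $\psi/Z$ gives the first-order drift of the mean direction $\Theta_A$:

$$
\frac{d\Theta_A}{dt}=J_-w(n^B)\,c(\kappa_B)\,\mu(\kappa_A)\sin(\Theta_B-\Theta_A),\qquad\mu=\frac cZ ,
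$$

in physical time. The drift of $\Theta_B$ has the same sine, with the densities exchanged. In particular $\omega=K_-c\mu+O(\epsilon^2)$.

To first order in $\epsilon$, the slow block of the linearization is the derivative of this drift. Indeed, differentiating the left-null relation along the family of equilibria shows that the $O(\epsilon)$ change of the profile supplies exactly the term in which the left null vector is varied. The sine is stationary at $\pi/2$, so $D=O(\epsilon)$ and

$$
\Omega\to\begin{pmatrix}\sigma&s\\ s&\sigma\end{pmatrix},\qquad s=\nu+\chi\kappa\frac{c'}c,\qquad\sigma=\chi\kappa\frac{\mu'}\mu .
$$

The operator $\omega A$ is a relatively bounded $O(\epsilon)$ perturbation of the sectorial operator $\mathcal L_0\oplus\mathcal L_0$. The fast part of the resolvent in Eq. (S1) is therefore $O(\epsilon)$, uniformly in the time harmonic. Also $B_2=O(\epsilon)$. Hence $\mathcal G$ converges to the corresponding matrix of the projected system

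$$
\dot\varrho_\alpha=-c_1C_\alpha\varrho_\alpha-cS_\alpha\vartheta_\alpha,\qquad
\dot\vartheta_\alpha=-c_2C_\alpha\vartheta_\alpha-c_3S_\alpha\varrho_\alpha+\sigma\varrho_\alpha+s\varrho_\beta .
$$

The coefficients are

$$c_1=\int e_\varrho\cos\varphi=c+\chi\kappa c',\qquad c_2=\frac1Z\int\psi e_\vartheta\cos\varphi=\mu-\frac1\kappa ,$$

and the value of $c_3$ is not needed.

The order-$k$ response has $\tilde\varrho_\alpha=-cC_\alpha\vartheta_\alpha$. Using Eq. (S2) and $\langle C_AC_B\rangle=0$, we find $G\to(c\Gamma/2)\mathbb 1$, where

$$
\Gamma=c_2+\sigma c-c_1=\frac c{I_0^2-1}-\frac1\kappa-\chi\kappa c\frac{Z'}Z .
$$

It remains to determine three signs for all $\kappa>0$.

1. The ratio $c/\kappa$ decreases from $1/2$, so $\chi\ge0$. Moreover $\kappa c<\kappa^2/2<I_0^2-1$ and $Z'>0$. Hence $\Gamma<0$.
2. We have $s-\sigma=\nu+\chi\kappa Z'/Z>0$.
3. We have $s+\sigma=\nu+\chi\kappa(c\mu)'/(c\mu)$, where $c\mu=I_1^2/(I_0^2-1)$. The product series for Bessel functions shows that $c\mu$ is the mean of $n/(n+1)$ under the weights $(2n)!\,(\kappa/2)^{2n}/(n!)^4$, $n\ge1$. Its derivative with respect to $\ln\kappa$ is $2\,{\rm Cov}(n,n/(n+1))>0$. Hence $s+\sigma>0$.

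As $(k,\epsilon)\to(0,0)$, with no restriction on their ratio,

$$
\frac{\Delta(0)}{k^4}\to\frac{c^2\Gamma^2}4(\sigma^2-s^2)<0,\qquad\Delta(\lambda_0)\to\lambda_0^4>0 .
$$

So $\Delta$ has a real zero in $(0,\lambda_0)$.

For $\epsilon\ll k\ll1$, rescaling $\lambda$ and the masses by $k$ gives $\lambda^2/k^2\to c\Gamma(\sigma\pm s)/2$. The antisymmetric sector, with the minus sign, yields Eq. (10). ∎

### S5. Proof of Result 3

In Eq. (7), multiply the $A$ fields by $e^{ik\sin t}$ and the $B$ fields by $e^{ik\cos t}$. This removes the leading advection. The $B$ fields then enter the $A$ equations with the factor

$$
E=e^{ik(\sin t-\cos t)}=e^{iz\sin(t-\pi/4)},
$$

and the $A$ fields enter the $B$ equations with $\bar E$.

In the new variables let $a_\alpha=\vartheta_\alpha$ and $\eta_\alpha=\varrho_\alpha+C_\alpha a_\alpha$. At $V=\nu=\gamma=0$ both are constant, so the slow monodromy is the identity. To first order, the four slow exponents are therefore the eigenvalues of the time-averaged equations,

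$$
\begin{aligned}
\dot a_A&=-V\big\langle(S_A+\tfrac12)x_A+\tfrac12Ex_B\big\rangle+\nu\langle E(\eta_B-C_Ba_B)\rangle-\gamma a_A,\\
\dot\eta_A&=\nu\langle C_AE(\eta_B-C_Ba_B)\rangle+O(V).
\end{aligned}
$$

The $B$ equations follow from $A\leftrightarrow B$ and $E\leftrightarrow\bar E$. To leading order, $\gamma=KR^2q^2/(8\omega)$.

Put $j=z\mathsf J_1(z)/2$. The Jacobi–Anger expansion gives

$$
\langle E\rangle=\mathsf J_0,\qquad \langle EC_A\rangle=\langle ES_A\rangle=\langle EC_B\rangle=-\langle ES_B\rangle=j,
$$

$$
\langle EC_AC_B\rangle=\frac{z^2}4\mathsf J_2,\qquad\langle E\,\mathsf R\bar E\rangle=\sum_{n\in\mathbb Z}\frac{2g\,\mathsf J_n^2}{4g^2+n^2}.
$$

Replacing $E$ by $\bar E$ reverses the sign of $j$ and leaves the other averages unchanged.

*(a)* Here $x_A=2\mathsf R[Ea_B-(S_A+1)a_A]$, and likewise for $B$. The order-$V$ terms containing $\eta$ are proportional to $\langle C\rangle$, $\langle S\rangle$ or $\langle CS\rangle$, which vanish. Thus two exponents are $o(V)$. By Eq. (S3), the other two are the eigenvalues of

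$$
V\begin{pmatrix}\Phi^0&-3(2g-1)j/Q\\-3(2g+1)j/Q&\Phi^0\end{pmatrix}-\gamma\mathbb 1,
$$

where

$$
\Phi^0=-\frac{gz^2}Q+\frac1{2g}-\sum_{n\in\mathbb Z}\frac{2g\,\mathsf J_n^2}{4g^2+n^2}.
$$

These eigenvalues are $V(\Phi^0\pm3j\sqrt{4g^2-1}/Q)-\gamma$. Using $\sum_n\mathsf J_n^2=1$ and $\omega V\simeq T/g$, we obtain Eqs. (11) and (12).

*(b)* The terms of order $V$ are now negligible. The vectors $X=(a_A,\eta_B)$ and $\tilde X=(a_B,\eta_A)$ obey

$$
\dot X=\mathsf NX-\nu j\tilde X,\qquad\dot{\tilde X}=\mathsf N\tilde X+\nu jX,\qquad
\mathsf N=\begin{pmatrix}-\gamma&\nu\mathsf J_0\\-\nu z^2\mathsf J_2/4&0\end{pmatrix}.
$$

The exponents are the eigenvalues of $\mathsf N$ shifted by $\pm i\nu j$, which gives Eq. (13).

In both cases, the Lemma transfers the growth rates to Eq. (5) within the stated errors. ∎
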